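\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,bm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\RQ}{\mathrm{RQ}}
\newcommand{\sur}{\mathrm{sur}}
\newcommand{\Sens}{\mathrm{Sens}}
\newcommand{\dgn}{\mathrm{dgn}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\leaf}{\mathrm{leaf}}
\newcommand{\rX}{{\bm X}}
\newcommand{\rY}{{\bm Y}}
\newcommand{\rJ}{{\bm J}}
\newcommand{\rC}{{\bm C}}
\newcommand{\rM}{{\bm M}}
\newcommand{\rD}{{\bm D}}
\newcommand{\rG}{{\bm G}}
\newcommand{\rA}{{\bm A}}
\newcommand{\ri}{{\bm i}}
\newcommand{\rp}{{\bm p}}
\newcommand{\rf}{{\bm q}}
\newcommand{\ry}{{\bm y}}
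\newcommand{\rd}{{\bm d}}
\newcommand{\rpi}{{\bm \pi}}
\newcommand{\rnu}{{\bm \nu}}
\newcommand{\rsigma}{{\bm \sigma}}
\newcommand{\rgamma}{{\bm \gamma}}

\title{Random-Query Lower Bounds and Monotone Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the random-query model, a program with $S$ bits of memory receives $T$ independent random coordinates of an input $x\in\bits^n$, and has to compute $f(x)$ with bounded error. The optimal product $TS$ is understood for symmetric functions and for XOR functions. We characterize it for all monotone functions: up to factors of $\log n$, the optimal value of $TS/n$ is polynomially related to the logarithm of the number of minterms and maxterms, and also to the logarithm of the decision tree size.

The lower bound comes from an inequality that holds for every Boolean function. Reveal a random input in a random order, predict each coordinate from the earlier ones, and add up the squared errors on the sensitive coordinates. We show that $TS/n$ is at least a constant times the expectation of this sum. This one bound implies the known bounds by total influence (Dinur 2024), by degeneracy and for XOR functions (Garg et al.\ 2026), and removes their logarithmic losses. It also determines the complexity of membership in any linear code of distance at least two, up to one logarithm.

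The proof cuts the stream at the occurrences of a coordinate, which reduces flipping that coordinate to corrupting a single sample. Its new ingredient is a martingale argument, which shows that a program can notice the corruption of a hard-to-predict sample only by remembering that sample for a long time.
\end{abstract}

\section{Introduction}

The \emph{random-query model} was introduced by Raz and Zhan \cite{RZ20} as a setting in which one can hope to prove strong time-space tradeoffs for functions with a single output bit. A program tries to compute $f(x)$, for a known $f:\bits^n\to\bits$ and an unknown input $x$, but has no control over which coordinates it reads. It has two resources:
\begin{itemize}
\item \textbf{Time:} it receives $T$ samples $(i,x_i)$, one at a time, with independent uniform $i\in[n]$.
\item \textbf{Space:} between samples it is in one of at most $2^S$ states, where $S\ge1$. The transitions are arbitrary and may depend on the time.
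\end{itemize}
The output is determined by the final state. We allow randomized programs, that is, distributions over such programs. A program computes $f$ if on every input it is correct with probability at least $2/3$. We denote by $\RQ(f)$ the infimum of $TS/n$ over all programs which compute $f$. Throughout, $n\ge2$ and $f$ is non-constant.

\paragraph{Time-space tradeoffs from random queries.}
Two simple programs mark the range of this measure. Every function can be computed by storing the input, which takes $T=O(n\log n)$ and $S=n$. The OR function can be computed by waiting for a one, which takes $T=O(n)$ and $S=1$. In between lies the threshold function $\sum x_i\ge k$, for which it suffices to store $k$ indices. The difficulty in all cases is that coordinates repeat, and a small program cannot tell whether it has seen a coordinate before.

Raz and Zhan proved a lower bound in terms of sensitivity for zero-error programs. As OR shows, it fails for bounded error. Dinur \cite{Din24} proved that $\RQ(f)$ is at least the total influence of $f$, up to logarithmic factors. He handled Majority by a separate argument, and asked for a measure that gives tight bounds for a broader class of functions.

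The strongest results so far are two theorems of Garg, Sundaresan and Velusamy \cite{GSV26}. The \emph{sensitivity graph} of $f$ consists of the edges of the hypercube along which $f$ changes, and its \emph{degeneracy} $\dgn(f)$ is the largest minimum degree of a subgraph. Their first theorem is that $\RQ(f)=\tilde\Omega(\dgn(f))$, which is tight for symmetric functions.\footnote{The notation $\tilde\Omega,\tilde\Theta$ hides powers of $\log n$.} Their second is that $T(S+\log T)=\Omega(n\cdot s(f))$ for XOR functions $f(x,y)=f'(x\oplus y)$, where $s(f)$ is the sensitivity. This is tight up to a polynomial. By a reduction, it gives a nearly quadratic bound for the Tribes function $\bigvee_j(x_j\wedge y_j)$, whose degeneracy is only $2$.

Thus Majority and Tribes are both hard, but by different arguments. Both are monotone, and no characterization was known for this class.

\begin{question}
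\label{q:main}
Which monotone functions can be computed from random queries in near-linear time and small space?
\end{question}

We answer Question~\ref{q:main}. A \emph{minterm} of a monotone function is a minimal input with value $1$, and a \emph{maxterm} is a maximal input with value $0$. The \emph{size} of a decision tree is its number of leaves.

\begin{theorem}[Main theorem]
\label{thm:main}
Let $f:\bits^n\to\bits$ be monotone. Let $N$ be its total number of minterms and maxterms, and let $L$ be its decision tree size. Then
$$
\Omega\left(\frac{\log N}{\log^2 n}\right)\;\le\;\RQ(f)\;\le\;O(\log^2L)\;\le\;O(\log^4N\cdot\log^2n).
$$
\end{theorem}

In particular, a monotone function can be computed in time $n\cdot\mathrm{polylog}(n)$ and space $\mathrm{polylog}(n)$ if and only if it has a decision tree of quasi-polynomial size. Negating variables does not affect the model, so the characterization extends to all halfspaces and all read-once formulas. The lower bound is often nearly tight. For example, connectivity of graphs on $v$ vertices has $v^{v-2}$ minterms, and can be computed by storing a spanning forest. Its optimal product is therefore $TS=\tilde\Theta(v^3)$.

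\subsection{Application: sharp bounds beyond monotone functions}

The inequality behind Theorem~\ref{thm:main} holds for all functions. It recovers both lower bounds of \cite{GSV26} with no logarithmic loss, and it applies to functions which are covered by neither.

\begin{theorem}
\label{thm:apps}
Let $f:\bits^n\to\bits$.
\begin{enumerate}
\item $\RQ(f)=\Omega(\dgn(f))$.
\item If $f$ is an XOR function then $\RQ(f)=\Omega(s(f))$.
\item If $f$ is the indicator of a binary linear code of dimension $k\ge1$ and distance at least $2$, then $\Omega(k)\le\RQ(f)\le O(k\log n)$.
\end{enumerate}
\end{theorem}

The degeneracy is at least half the total influence, so the first item also sharpens the influence bound of \cite{Din24}. For a code of distance at least $3$, the sensitivity graph is a disjoint union of stars and the degeneracy is $1$. Still, the third item gives $TS=\Omega(n^2)$ whenever the rate is constant.

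\subsection{Proof approach}

A program for $f$ has to distinguish $x$ from $x^{\oplus i}$, the input obtained by flipping coordinate $i$, whenever $f(x)\ne f(x^{\oplus i})$. The proof of the degeneracy bound shows that a small program fails to notice when a typical coordinate is \emph{missing} from the stream. This suffices when $x$ and $x^{\oplus i}$ both belong to the hard distribution. For minterms or codewords they do not, and we have to show that the program fails to notice when a coordinate is \emph{wrong}. There are two obstacles.

First, a wrong coordinate is seen about $T/n$ times, and the evidence may accumulate. We cut the stream into intervals, each starting at an occurrence of $i$, and treat each interval as a player. An inequality of Jayram \cite{Jay09} then shows that the effects of corrupting the individual occurrences at most add up, in squared Hellinger distance and up to a constant factor.

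Second, one corrupted sample can have a lasting effect. The program may compare it with later samples, find a contradiction, and record this in a single bit. We show that this requires carrying the sample up to the moment at which it is contradicted. To this end we follow the conditional probability of $x_i=1$ as the later samples arrive. This is a martingale, and we charge each of its increments to the information that the state then holds about the corrupted sample.

The increments could be concentrated at a few convenient times. To spread them out, we also condition on a pool of $b$ extra samples, which the program never sees. A step of the stream then has the same effect as enlarging the pool, so the increments telescope when we sum over $b$. The quantity that results from this sum is the measure we define next.

\subsection{Lower bounds from sensitive surprise}

Let $\Sens(x)=\{i:f(x)\ne f(x^{\oplus i})\}$ be the set of coordinates which are sensitive at $x$.

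\begin{definition}[Sensitive surprise]
\label{def:sur}
Let $\mu$ be a distribution on $\bits^n$. Sample $\rX\sim\mu$ and an independent uniform order of $[n]$. The \emph{forecast} $\rp_i$ is the conditional probability that $\rX_i=1$, given the order and the values of the coordinates which precede $i$. For $r\in\{1,2\}$ define
$$
\sur_r(f,\mu)=\E\Big[\sum_{i\in\Sens(\rX)}|\rX_i-\rp_i|^r\Big],\qquad \sur_r(f)=\sup_\mu\ \sur_r(f,\mu).
$$
\end{definition}

Thus $\sur_1(f,\mu)$ is the expected number of mistakes on sensitive coordinates, made by a learner who guesses each bit according to its forecast.

\begin{theorem}[Lower bound by sensitive surprise]
\label{thm:sur}
Every $f:\bits^n\to\bits$ satisfies
$$
\RQ(f)=\Omega(\sur_2(f))\qquad\text{and}\qquad\RQ(f)=\Omega\left(\frac{\sur_1(f)}{\log n}\right).
$$
\end{theorem}

The first bound gives Theorem~\ref{thm:apps}. The second is stronger when the sensitive coordinates take values which are likely but not certain, as may happen for minterms.

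\subsection{Critical inputs and decision trees}

To apply Theorem~\ref{thm:sur} we look for large sets of inputs which are sensitive wherever they deviate from a fixed string.

\begin{definition}[Critical inputs]
Let $z\in\bits^n$. An input $x$ is \emph{$z$-critical} if $i\in\Sens(x)$ whenever $x_i\ne z_i$. We denote the number of $z$-critical inputs by $N_z(f)$.
\end{definition}

\begin{lemma}
\label{lem:critical}
For every $f$ and $z$ we have $\log N_z(f)\le2\log(en)\cdot\sur_1(f)$.
\end{lemma}

Minterms are $0^n$-critical and maxterms are $1^n$-critical, so this gives the lower bound in Theorem~\ref{thm:main}. For the upper bound we simulate decision trees.

\begin{lemma}
\label{lem:tree}
A function with a decision tree of size $L$ can be computed with $T=\lceil3n\log L\rceil$ and $S=\log L$.
\end{lemma}

One might expect decision tree size to characterize $\RQ(f)$ for all functions. This is false, already for functions which are very close to monotone.

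\begin{theorem}
\label{thm:sink}
For infinitely many $n$ there is a function $f$, which changes its value at most twice along every increasing path in $\bits^n$, such that $\RQ(f)=O(\log^2n)$ and every decision tree for $f$ has size $2^{\Omega(\sqrt n)}$.
\end{theorem}

\subsection{Related works}

The closest work is \cite{GSV26}. Its proof for XOR functions measures what the states know about the query indices, conditioned on the entire input, by adapting the streaming information cost of Braverman, Garg and Woodruff \cite{BGW20}. Our Lemma~\ref{lem:memory} is a bound of this kind. We state it with two candidate samples per step, a device we take from Steinke and Zakynthinou \cite{SZ20}.

Lovett and Zhang \cite{LZ23} proved lower bounds for the needle problem by splitting a stochastic stream into intervals of unequal lengths, with one player and one occurrence of a rare item per interval. We use a decomposition of this type in Lemma~\ref{lem:single}. The inequality of \cite{Jay09} which we apply there builds on the cut-and-paste method of \cite{BJKS04}. The connection between entropy and cumulative Bayesian prediction error, used in Lemma~\ref{lem:critical}, is classical \cite{HKS94}. Approximation problems on graphs were studied in the random-query model in \cite{GHP26}.

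\paragraph{Paper organization.}
Section~\ref{sec:lower} proves the general lower bound (Theorem~\ref{thm:sur}). Section~\ref{sec:surprise} estimates the surprise, proving Lemma~\ref{lem:critical} and Theorem~\ref{thm:apps}. Section~\ref{sec:monotone} gives the algorithms and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:sink}. Section~\ref{sec:open} lists open problems.

\section{Lower bounds from sensitive surprise}
\label{sec:lower}

This section is devoted to Theorem~\ref{thm:sur}.

\paragraph{Notations.}
Random variables are written in boldface. We write $\log$ for the base two logarithm. In this section entropy, mutual information and KL divergence are measured in nats, so a state has entropy at most $S\ln2\le S$.

\paragraph{Hellinger distance.}
For distributions $P,Q$ on a finite set let $h^2(P,Q)=1-\sum_w\sqrt{P(w)Q(w)}$. We use the following standard facts. The function $h^2$ is jointly convex, and does not increase when the same channel is applied to $P$ and $Q$. The statistical distance between $P$ and $Q$ is at most $\sqrt2\,h(P,Q)$. Finally,
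$$
h^2(P,Q)\le2h^2(P,R)+2h^2(Q,R),\qquad 2h^2(P,Q)\le\KL(P\|Q).
$$

\paragraph{A smoothed entropy.}
Both parts of Theorem~\ref{thm:sur} will follow from one inequality, with a parameter $\eta\in(0,1]$. Let $g:[0,1]\to\mathbb R$ be the function with
$$
g(0)=g(1)=0,\qquad g'(p)=\ln\frac{1-p+\eta}{p+\eta},\qquad g''(p)=-\frac1{p+\eta}-\frac1{1-p+\eta}.
$$
It is concave, nonnegative and symmetric around $1/2$. Define
$$
\ell(y,p)=g(p)+g'(p)(y-p)-g(y)\ge0,\qquad\Lambda=2\ln(1+1/\eta)\ge1.
$$

\begin{claim}
\label{claim:g}
Let $p\in[0,1]$ and $a\in\bits$, and set $\delta=|a-p|$.
\begin{enumerate}
\item $g(p)\le\Lambda p(1-p)$.
\item $\ell(a,p)\ge\frac{\delta^2}{2(\delta+\eta)}$.
\item If $H$ is the binary entropy function in nats, then $H-g$ is concave.
\end{enumerate}
\end{claim}

\begin{proof}
Concavity and symmetry give $g(p)\le g'(0)\min(p,1-p)\le\Lambda p(1-p)$. For the second item we may take $a=1$. By Taylor's formula,
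$$
\ell(1,p)=-\int_p^1(1-y)g''(y)\,dy\ge\int_0^\delta\frac{u}{u+\eta}\,du\ge\frac{\delta^2}{2(\delta+\eta)}.
$$
The third item holds since $H''(p)=-\frac1p-\frac1{1-p}\le g''(p)$.
\end{proof}

\subsection{Small programs do not notice surprising coordinates}

Fix a deterministic program with time $T$ and space $S$. Let $\Delta(x,i)$ be the squared Hellinger distance between the distributions of its final state on the inputs $x$ and $x^{\oplus i}$. The following is our main technical result. It makes no reference to a function $f$.

\begin{theorem}
\label{thm:technical}
Let $\mu$ be any distribution, and let $\rX,\rp_1,\ldots,\rp_n$ be as in Definition~\ref{def:sur}. Then
$$
\E\Big[\sum_{i\in[n]}\ell(\rX_i,\rp_i)\,\Delta(\rX,i)\Big]\le40\Lambda S\left(1+\frac Tn\right).
$$
\end{theorem}

We set up the random variables, reduce the theorem to three lemmas, and then prove each lemma in turn.

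\paragraph{Menus.}
For $t\in[T]$ sample uniform indices $\rJ_t^0,\rJ_t^1\in[n]$ and a uniform bit $\rsigma_t$, independently of each other and of $\rX$. Let $\rJ$ denote the list of all these indices. The \emph{menu} at time $t$ is the pair of samples
$$
\rC_t=(\rC_t^0,\rC_t^1),\qquad\rC_t^a=(\rJ_t^a,\rX_{\rJ_t^a}).
$$
We feed the program the sample $\rC_t^{\rsigma_t}$ at time $t$. This is a faithful run on the input $\rX$. Denote its states by $\rM_0,\ldots,\rM_T$.

Let $1\le t\le s\le T$ and $c\in[n]\times\bits$. Start the program from $\rM_{t-1}$ and feed it $c$. Then feed it one entry from each of $\rC_{t+1},\ldots,\rC_s$, chosen by fresh fair coins. We denote by $\rpi_{t,s}(c)$ the distribution, over these coins, of the resulting state. It is determined by $c$ and by $\rM_{t-1},\rC_{t+1},\ldots,\rC_s$. Define
$$
\rD_{t,s}(i)=h^2\big(\rpi_{t,s}(i,0),\rpi_{t,s}(i,1)\big),\qquad
e_{t,s}=\E\Big[h^2\big(\rpi_{t,s}(\rC_t^0),\rpi_{t,s}(\rC_t^1)\big)\Big].
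$$
The first quantity compares a true sample with a corrupted one, and the second compares two true samples. Note that $\rD_{t,s}(i)$ is non-increasing in $s$, since each later menu applies the same channel to both distributions.

Let $\rnu_t(i)$ be the largest $s\in\{t,\ldots,T\}$ such that the index $i$ appears in none of $\rC_{t+1},\ldots,\rC_s$, and set
$$
\rD_t^*(i)=\rD_{t,\rnu_t(i)}(i).
$$

\paragraph{The pool.}
Let $\rY_1,\rY_2,\ldots$ be additional samples of $\rX$, and let $\ri\in[n]$ be uniform. All these new indices are independent of each other and of everything above. For $b\ge0$ define
$$
\rf_b=\Pr[\rX_\ri=1\mid\ri,\rY_{\le b}].
$$

\begin{claim}
\label{claim:pool}
$\E\big[\sum_{i}\ell(\rX_i,\rp_i)\Delta(\rX,i)\big]=\sum_{b\ge0}\E\big[\ell(\rX_\ri,\rf_b)\Delta(\rX,\ri)\big]$.
\end{claim}

\begin{proof}
In the $b$-th term on the right we may replace $\ri$ by the index of $\rY_{b+1}$. If this index appeared earlier in the pool, then the prediction is exact and the term vanishes. The first appearances list $[n]$ in a uniform order which is independent of $\rX$, and at these steps the prediction is the forecast of Definition~\ref{def:sur}.
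\end{proof}

The three lemmas are as follows.

\begin{lemma}[One sample at a time]
\label{lem:single}
For every $x$ in the support of $\mu$ and every $i\in[n]$,
$$
\Delta(x,i)\le\frac4n\sum_{t=1}^T\E[\rD_t^*(i)\mid\rX=x].
$$
\end{lemma}

\begin{lemma}[A state remembers few samples]
\label{lem:memory}
For every $s\in[T]$ we have $\sum_{t=1}^se_{t,s}\le2S$.
\end{lemma}

\begin{lemma}[Noticing requires remembering]
\label{lem:martingale}
For every $t\in[T]$,
$$
\sum_{b\ge0}\E\big[\ell(\rX_\ri,\rf_b)\,\rD_t^*(\ri)\big]\le2\Lambda S+4\Lambda\sum_{s=t}^{T-1}e_{t,s}+2\Lambda n\,e_{t,T}.
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Given $(\rX,\ri)$, the prediction $\rf_b$ is independent of the run. Hence Claim~\ref{claim:pool} and Lemma~\ref{lem:single} bound the left-hand side by
$$
\frac4n\sum_{t=1}^T\sum_{b\ge0}\E\big[\ell(\rX_\ri,\rf_b)\,\rD_t^*(\ri)\big].
$$
Apply Lemma~\ref{lem:martingale}, exchange the sums over $t$ and $s$, and apply Lemma~\ref{lem:memory}. The result is at most $\frac4n(2\Lambda TS+8\Lambda TS+4\Lambda nS)\le40\Lambda S(1+T/n)$.
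\end{proof}

\subsubsection{Reduction to a single corrupted sample}

We need the following form of Jayram's inequality, whose proof we include for completeness.

\begin{lemma}[\cite{Jay09}]
\label{lem:jayram}
Let $P_U$, for $U\subseteq[K]$, be distributions on a finite set. Assume that $P_U\cdot P_V=P_{U\cup V}\cdot P_\emptyset$ pointwise whenever $U,V$ are disjoint. Then
$$
h^2(P_\emptyset,P_{[K]})\le4\sum_{j\in[K]}h^2(P_\emptyset,P_{\{j\}}).
$$
\end{lemma}

\begin{proof}
Let $\alpha(U)=h^2(P_\emptyset,P_U)$ and $v_U=\sqrt{P_U}-\sqrt{P_\emptyset}$. Then $\|v_U\|^2=2\alpha(U)$, and for disjoint $U,V$ the assumption gives $\langle v_U,v_V\rangle=\alpha(U)+\alpha(V)-\alpha(U\cup V)$. Let $U_1,\ldots,U_m$ be pairwise disjoint, with $m$ even. Expanding $\|\sum_jv_{U_j}\|^2\ge0$ gives
$$
\sum_{j<j'}\alpha(U_j\cup U_{j'})\le m\sum_j\alpha(U_j).
$$
A uniform perfect matching of $[m]$ contains each pair with probability $\frac1{m-1}$. So we can merge the sets in pairs while multiplying the sum of their $\alpha$-values by at most $\frac m{m-1}$.

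Start with the singletons, padded by empty sets so that their number is a power of two, and merge until one set is left. The total factor is at most $\prod_{j\ge1}(1-2^{-j})^{-1}<4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Fix $\rX=x$ and $\rJ=J$, so that only the bits $\rsigma_t$ are random. Let $t_1<\cdots<t_K$ be the times whose menus contain the index $i$, and set $t_{K+1}=T+1$. Note that $\rnu_{t_j}(i)=t_{j+1}-1$.

For $U\subseteq[K]$, flip the value attached to the index $i$ in the menus at the times $t_j$ with $j\in U$. Let $P_U$ be the resulting distribution of the states at times $t_1-1,\ldots,t_{K+1}-1$. These states form a Markov chain, whose $j$-th transition kernel is some $\kappa_j$ if $j\notin U$ and some $\kappa_j'$ if $j\in U$. Hence Lemma~\ref{lem:jayram} applies. The last state is the final state on input $x$ under $P_\emptyset$, and the final state on input $x^{\oplus i}$ under $P_{[K]}$.

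The chains $P_\emptyset$ and $P_{\{j\}}$ differ in one kernel. Therefore
$$
h^2(P_\emptyset,P_{\{j\}})=\E\Big[h^2\big(\kappa_j(\rM_{t_j-1},\cdot),\kappa_j'(\rM_{t_j-1},\cdot)\big)\ \Big|\ x,J\Big].
$$
Each of the two kernels is an even mixture over the two entries of the menu at time $t_j$. For an entry with index $i$ the two components are at squared distance $\rD_{t_j}^*(i)$, and for any other entry they are equal. Joint convexity and Lemma~\ref{lem:jayram} give
$$
h^2(P_\emptyset,P_{[K]})\le4\sum_{t=1}^T\frac{\mathbf 1[J_t^0=i]+\mathbf 1[J_t^1=i]}2\cdot\E[\rD_t^*(i)\mid x,J].
$$
Now average over $J$. By convexity and data processing, the average of the left-hand side is at least $\Delta(x,i)$. On the right, $\rD_t^*(i)$ is independent of $(\rJ_t^0,\rJ_t^1)$ given $\rX$, and each indicator has mean $1/n$.
\end{proof}

\subsubsection{Bounding what a state remembers}

\begin{proof}[Proof of Lemma~\ref{lem:memory}]
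Condition on $\rX,\rJ$ and $\rsigma_{<t}$. This fixes $\rM_{t-1}$ and all the menus. Given also $\rsigma_t=a$, the state $\rM_s$ has distribution $Q_a=\rpi_{t,s}(\rC_t^a)$. With $Q=(Q_0+Q_1)/2$, the mutual information between $\rsigma_t$ and $\rM_s$ under this conditioning is
$$
\tfrac12\KL(Q_0\|Q)+\tfrac12\KL(Q_1\|Q)\ge h^2(Q_0,Q)+h^2(Q_1,Q)\ge\tfrac12h^2(Q_0,Q_1).
$$
Averaging and using the chain rule,
$$
\sum_{t=1}^se_{t,s}\le2\sum_{t=1}^sI(\rsigma_t:\rM_s\mid\rX,\rJ,\rsigma_{<t})=2I(\rsigma_{\le s}:\rM_s\mid\rX,\rJ)\le2S.\qedhere
$$
\end{proof}

\subsubsection{The martingale argument}

It remains to prove Lemma~\ref{lem:martingale}. Fix $t$. For $t\le s\le T$ write
$$
\rG_s=(\ri,\rM_{t-1},\rC_{t+1},\ldots,\rC_s),\qquad\rD_s=\rD_{t,s}(\ri),
$$
and note that $\rD_s$ is a function of $\rG_s$. Set $\rD_{t-1}=1$. For each pool size $b$ define
$$
\ry_{b,t-1}=\rf_b,\qquad\ry_{b,s}=\Pr[\rX_\ri=1\mid\rG_s,\rY_{\le b}]\quad(t\le s\le T),\qquad\ry_{b,T+1}=\rX_\ri.
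$$
This is a martingale in $s$. Its filtration starts with $(\ri,\rY_{\le b})$, and then reveals $\rM_{t-1}$, the menus $\rC_{t+1},\ldots,\rC_T$ one at a time, and finally $\rX_\ri$. The first claim charges the loss of the initial prediction to the steps of this martingale.

\begin{claim}
\label{claim:charge}
For every $b\ge0$,
$$
\E\big[\ell(\rX_\ri,\rf_b)\,\rD_t^*(\ri)\big]\le\sum_{s=t-1}^T\E\big[(g(\ry_{b,s})-g(\ry_{b,s+1}))\,\rD_s\big].
$$
\end{claim}

\begin{proof}
Let $\rnu=\rnu_t(\ri)$ and $\rA_s=\ell(\ry_{b,s},\rf_b)$, so that $\rA_s\ge0$ and $\rA_{t-1}=0$. Either $\rnu=T$, or the menu at time $\rnu+1$ contains the index $\ri$ and reveals its value. In both cases $\ry_{b,s}=\rX_\ri$ for all $s>\rnu$. Summation by parts gives
$$
\sum_{s=t-1}^{T}(\rA_{s+1}-\rA_s)\rD_s
=\sum_{s=t-1}^{\rnu}(\rA_{s+1}-\rA_s)\rD_s
=\rA_{\rnu+1}\rD_\rnu+\sum_{s=t}^{\rnu}\rA_s(\rD_{s-1}-\rD_s).
$$
As $\rD_s$ is non-increasing, this is at least $\rA_{\rnu+1}\rD_\rnu=\ell(\rX_\ri,\rf_b)\rD_t^*(\ri)$. On the other hand,
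$$
\rA_{s+1}-\rA_s=g(\ry_{b,s})-g(\ry_{b,s+1})+g'(\rf_b)(\ry_{b,s+1}-\ry_{b,s}).
$$
Both $\rf_b$ and $\rD_s$ are known at step $s$ of the martingale. So the last term, multiplied by $\rD_s$, has mean zero.
\end{proof}

Next we sum each step over the pool sizes. The first step, which reveals $\rM_{t-1}$, costs at most the entropy of a state.

\begin{claim}
\label{claim:first}
$\sum_{b\ge1}\E[g(\ry_{b,t-1})-g(\ry_{b,t})]\le S$.
\end{claim}

\begin{proof}
By Claim~\ref{claim:g}(3) and Jensen's inequality, the $b$-th term is at most
$$
\E[H(\ry_{b,t-1})-H(\ry_{b,t})]=I(\rX_\ri:\rM_{t-1}\mid\ri,\rY_{\le b}).
$$
Given $\rX$, the pair $(\ri,\rX_\ri)$ is a fresh sample, just like $\rY_{b+1}$. So this is at most $I(\rY_{b+1}:\rM_{t-1}\mid\rY_{\le b})$. By the chain rule, these terms add up to at most the entropy of $\rM_{t-1}$.
\end{proof}

For the other steps, fix $s\in\{t,\ldots,T\}$ and define
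$$
\rgamma_{b,s}=\E[g(\ry_{b,s})\mid\rG_s].
$$
This is nonnegative, and it is non-increasing in $b$ because $g$ is concave. The next claim is where the pool is used.

\begin{claim}
\label{claim:telescope}
The sum $\sum_{b\ge1}\E[g(\ry_{b,s})-g(\ry_{b,s+1})\mid\rG_s]$ is at most $2\rgamma_{1,s}$ if $s<T$, and at most $n\rgamma_{1,s}$ if $s=T$.
\end{claim}

\begin{proof}
Let $s<T$. Given $(\rX,\rG_s)$, the menu $\rC_{s+1}$ consists of two fresh samples. Hence $(\rY_{\le b},\rC_{s+1})$ has the same conditional distribution as $\rY_{\le b+2}$, and $\E[g(\ry_{b,s+1})\mid\rG_s]=\rgamma_{b+2,s}$. The sum telescopes:
$$
\sum_{b\ge1}(\rgamma_{b,s}-\rgamma_{b+2,s})\le\rgamma_{1,s}+\rgamma_{2,s}\le2\rgamma_{1,s}.
$$

Let $s=T$. Since $g(\rX_\ri)=0$, the $b$-th term is $\rgamma_{b,T}$. Condition also on the indices of $\rY_2,\ldots,\rY_b$, which are independent of $(\rX,\rG_T,\rY_1)$. If one of them equals $\ri$ then $g(\ry_{b,T})=0$. Otherwise, Jensen's inequality bounds the conditional expectation of $g(\ry_{b,T})$ by $\rgamma_{1,T}$. Thus $\rgamma_{b,T}\le(1-1/n)^{b-1}\rgamma_{1,T}$, and we sum the geometric series.
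\end{proof}

The last claim passes from corrupted samples to true ones. As long as $\rX_\ri$ is uncertain, both of its values occur as true samples.

\begin{claim}
\label{claim:plausible}
$\E[\rgamma_{1,s}\rD_s]\le2\Lambda e_{t,s}$.
\end{claim}

\begin{proof}
Write $\ry=\ry_{1,s}$, and let $\rd_a=h^2(\rpi_{t,s}(\ri,a),\rpi_{t,s}(\rY_1))$ for $a\in\bits$. All three are functions of $(\rG_s,\rY_1)$, and $\rD_s\le2(\rd_0+\rd_1)$. By Claim~\ref{claim:g}(1),
$$
g(\ry)\rD_s\le2\Lambda\,\ry(1-\ry)(\rd_0+\rd_1)\le2\Lambda\big((1-\ry)\rd_0+\ry\rd_1\big)=2\Lambda\,\E[\rd_{\rX_\ri}\mid\rG_s,\rY_1].
$$
The left-hand side has expectation $\E[\rgamma_{1,s}\rD_s]$. The pair of samples $((\ri,\rX_\ri),\rY_1)$ has the same distribution as the menu $\rC_t$, jointly with $\rM_{t-1},\rC_{t+1},\ldots,\rC_s$. Hence $\E[\rd_{\rX_\ri}]=e_{t,s}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:martingale}]
The term $b=0$ is at most $\E[\ell(\rX_\ri,\rf_0)]=\E[g(\rf_0)]\le\Lambda/4$. For $b\ge1$ apply Claim~\ref{claim:charge} and sum over $b$. The step $s=t-1$ contributes at most $S$, by Claim~\ref{claim:first}. Recall that for $s\ge t$ the weight $\rD_s$ is a function of $\rG_s$. So by Claims~\ref{claim:telescope} and~\ref{claim:plausible}, a step $t\le s<T$ contributes at most $4\Lambda e_{t,s}$, and the step $s=T$ at most $2\Lambda ne_{t,T}$. Finally, $\Lambda/4+S\le2\Lambda S$.
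\end{proof}

\subsection{Programs that compute a function}

We first record a trivial lower bound on the surprise.

\begin{claim}
\label{claim:half}
$\sur_1(f)\ge1/2$.
\end{claim}

\begin{proof}
Take $\mu$ uniform on $\{x,x^{\oplus i}\}$, where $i\in\Sens(x)$. Then $\rp_i=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sur}]
Consider a randomized program which computes $f$, and let $i\in\Sens(x)$. The outputs on $x$ and $x^{\oplus i}$ are at statistical distance at least $1/3$. This has two consequences. First, $T\ge n/3$, since the index $i$ is sampled with probability at most $T/n$. Second, by convexity, the average of $\Delta(x,i)$ over the deterministic programs in the distribution is at least $1/18$. Averaging Theorem~\ref{thm:technical} over these programs gives, for every $\mu$ and $\eta$,
$$
\frac1{18}\,\E\Big[\sum_{i\in\Sens(\rX)}\ell(\rX_i,\rp_i)\Big]\le160\Lambda\cdot\frac{TS}n.
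$$

Take $\eta=1$, so that $\Lambda=O(1)$. By Claim~\ref{claim:g}(2), the expectation is at least $\sur_2(f,\mu)/4$. This proves the first bound.

Next take $\eta=\frac1{4n}$, so that $\Lambda=O(\log n)$. Since $\frac{\delta^2}{\delta+\eta}\ge\delta-\eta$, the expectation is at least $\frac12(\sur_1(f,\mu)-\frac14)$. By Claim~\ref{claim:half}, the supremum of this over $\mu$ is at least $\sur_1(f)/4$. This proves the second bound.
\end{proof}

\section{Estimating the surprise}
\label{sec:surprise}

With Theorem~\ref{thm:sur} in hand, each lower bound amounts to a choice of distribution. In this section entropy is measured in bits, and $H_2$ is the binary entropy function.

\begin{proof}[Proof of Lemma~\ref{lem:critical}]
Let $\mu$ be uniform on the $z$-critical inputs. This set is non-empty, as it contains $z$. Every coordinate with $\rX_i\ne z_i$ is sensitive, and for either value of $z_i$ we have
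$$
\E\big[\mathbf 1[\rX_i\ne z_i]\cdot|\rX_i-\rp_i|\big]=\E[\rp_i(1-\rp_i)].
$$
Hence $m=\sum_i\E[\min(\rp_i,1-\rp_i)]$ satisfies $m\le2\,\sur_1(f)$. Apply the chain rule for entropy along the random order, and then the concavity of $H_2$:
$$
\log N_z(f)=\sum_i\E[H_2(\rp_i)]\le nH_2(m/n)\le m\log(en/m)\le\max(m,1)\log(en).
$$
By Claim~\ref{claim:half}, $\max(m,1)\le2\,\sur_1(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apps}]
In each case we bound $\sur_2(f)$ from below and apply Theorem~\ref{thm:sur}.
\begin{enumerate}
\item Let $(V,E)$ be a subgraph of the sensitivity graph with minimum degree $d=\dgn(f)$, and let $\mu$ be uniform on $V$. Fix the order. The endpoints of an edge $\{x,x^{\oplus i}\}\in E$ agree on the coordinates which precede $i$, so they have the same forecast $p$ for coordinate $i$. Their squared errors add up to $p^2+(1-p)^2\ge1/2$. Hence $\sur_2(f,\mu)\ge\frac{|E|}{2|V|}\ge d/4$.

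\item Let $f(x,y)=f'(x\oplus y)$, and let $w$ be an input at which $f'$ has $s(f')=s(f)/2$ sensitive coordinates. Let $\mu$ be the distribution of $(u,u\oplus w)$ for a uniform $u$. If $j$ is sensitive for $f'$ at $w$, then $x_j$ and $y_j$ are both sensitive for $f$, and the one which is revealed first has forecast $1/2$. Hence $\sur_2(f,\mu)\ge s(f)/8$.

\item Let $\mu$ be uniform on the code. Every coordinate is sensitive at every codeword. By linearity, each coordinate is either determined by the earlier ones or uniform given them, and exactly $k$ coordinates are of the second kind. Hence $\sur_2(f,\mu)=k/4$.

For the upper bound, fix $k$ coordinates whose values determine a codeword. Record these values during the first $O(n\log n)$ samples. Then compare the next $O(n\log n)$ samples with the corresponding codeword, and reject on a mismatch. With probability at least $2/3$ each of the two phases sees every coordinate, in which case the answer is correct. The space is $k+1$.\qedhere
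\end{enumerate}
\end{proof}

\section{The characterization for monotone functions}
\label{sec:monotone}

We begin with the simulation of decision trees. The program keeps a guess for the leaf which the input reaches, and corrects it whenever a sample contradicts it.

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We may assume that no variable is queried twice on a path. At each inner node call the child with more leaves \emph{heavy}, breaking ties arbitrarily, and the other child \emph{light}. A path from the root enters at most $\log L$ light children. Let $\leaf(u)$ be the leaf reached from a node $u$ by following heavy children.

The state is a leaf $\lambda$, initially $\leaf(\text{root})$. Suppose that the sample $(i,x_i)$ arrives, and that the path to $\lambda$ queries $i$ at a node $u$ and follows the answer $1-x_i$. Then the program moves to $\leaf(u')$, where $u'$ is the other child of $u$. On any other sample it stays. It outputs the label of the final leaf.

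Let $\lambda^*$ be the leaf which $x$ reaches. Once at $\lambda^*$, the program never moves. If $\lambda\ne\lambda^*$, let $w$ be the node at which the two paths split. Nodes above $w$ cause no moves. Moves caused by nodes below $w$ stay under the same child of $w$, and so do not change $w$. After $n$ steps in expectation the variable of $w$ is sampled, and the program moves to $\leaf(w')$, where $w'$ is the child of $w$ on the path to $\lambda^*$.

It follows that the successive splitting nodes are exactly those at which the path to $\lambda^*$ enters a light child. So the expected time to reach $\lambda^*$ is at most $n\log L$, and Markov's inequality completes the proof.
\end{proof}

We also need a theorem of Ehrenfeucht and Haussler. See \cite{JRSW99} for this formulation.

\begin{theorem}[\cite{EH89}]
\label{thm:EH}
If $f:\bits^n\to\bits$ has a DNF and a CNF with $N$ terms and clauses in total, then it has a decision tree of size $2^{O(\log^2N\log n)}$.
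\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Changing any one of a minterm to a zero changes the value of $f$, so minterms are $0^n$-critical. Likewise, maxterms are $1^n$-critical. Thus $N_z(f)\ge N/2$ for some $z$. Lemma~\ref{lem:critical} and Claim~\ref{claim:half} give
$$
\log N\le1+\log N_z(f)=O(\log n)\cdot\sur_1(f),
$$
and Theorem~\ref{thm:sur} gives $\RQ(f)=\Omega(\log N/\log^2n)$.

Lemma~\ref{lem:tree} gives $\RQ(f)=O(\log^2L)$. A monotone function has a DNF with one term per minterm and a CNF with one clause per maxterm. Hence $\log L=O(\log^2N\log n)$ by Theorem~\ref{thm:EH}.
\end{proof}

We close by showing that monotonicity cannot be dropped. The example is a variant of the sink function of Chattopadhyay, Mande and Sherif \cite{CMS20}.

\begin{proof}[Proof of Theorem~\ref{thm:sink}]
Let $m\ge2$ and $n=m(m-1)$, and view the input as a directed graph on $[m]$. A \emph{sink} is a vertex with an arc from every other vertex and no outgoing arc. Let $f(x)=1$ if $x$ has a sink. Every variable \emph{disqualifies} exactly one vertex: the variable of the arc $(u,v)$ disqualifies $u$ if the arc is present, and $v$ if it is absent. A vertex is a sink if and only if no variable disqualifies it.

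Suppose that $x\le y$ have sinks $u$ and $v$ respectively. If $u\ne v$ then the arc $(v,u)$ is in $x$, and hence in $y$, which is impossible. So $u=v$, and this vertex is a sink of every graph between $x$ and $y$. Thus $f$ changes at most twice along an increasing path.

The path to a $0$-leaf of a decision tree must disqualify every vertex, so it queries at least $m$ variables. A uniform input has a sink with probability at most $m4^{-(m-1)}\le1/2$. Hence every decision tree has at least $2^{m-1}$ leaves.

The program holds a candidate $v\in[m+1]$, initially $1$, and increases it whenever a sample disqualifies $v$. It accepts if $v\le m$ at the end. If there is a sink, then it always accepts. Otherwise, let $d(v)\ge1$ be the number of variables which disqualify $v$. Any $j$ vertices span $j(j-1)$ variables, each of which disqualifies one of them. So the $j$-th smallest value of $d$ is at least $\max(1,j-1)\ge j/2$. The expected time to reach $m+1$ is
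$$
\sum_{v\in[m]}\frac n{d(v)}\le2n\sum_{j=1}^m\frac1j=O(n\log n).
$$
By Markov's inequality, $f$ is computed with $T=O(n\log n)$ and $S=\log(m+1)$.
\end{proof}

\section{Open problems}
\label{sec:open}

Theorem~\ref{thm:main} determines $\RQ(f)$ only up to a polynomial. Ignoring factors of $\log n$, its worst-case growth over monotone functions lies between $\log N$ and $\log^4N$, and we do not know the right exponent.

We also do not characterize general functions. By Theorem~\ref{thm:sur} and the results above, $\sur_1(f)$ is polynomially related to $\RQ(f)$ for monotone functions and for linear codes, up to factors of $\log n$. Theorem~\ref{thm:sink} shows that an upper bound for all functions cannot come from simulating decision trees.

\begin{question}
Is $\RQ(f)\le\mathrm{poly}(\sur_1(f),\log n)$ for every $f:\bits^n\to\bits$?
\end{question}

Finally, our proof uses the independence of the queries in each of its three lemmas. Raz and Zhan \cite{RZ20} also consider recurring distributions, in which prescribed queries are equal, and relate them to lower bounds for oblivious branching programs. It would be interesting to know how much of Theorem~\ref{thm:sur} survives there.

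\end{document}
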